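\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\funn}{\mathbf{C}^{\infty}}
\newcommand{\pfunn}{\mathbf{\Pi C}^{\infty}}
\newcommand{\infto}{\rightsquigarrow}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}

\title[Homotopy Lie--Poisson brackets and the Legendre transform]
{Homotopy Lie--Poisson brackets\\ and the Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
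Th.~Voronov proved that an $L_\infty$-morphism $\Phi$ of $L_\infty$-algebroids
induces $L_\infty$-morphisms of the homotopy Lie--Poisson and Lie--Schouten
brackets on the dual bundles. His proof goes through thick morphisms, the
Mackenzie--Xu transformations and a theorem on related master Hamiltonians.
We prove the same statement, for the same maps, by the chain rule. To a
function $f$ on the dual bundle we attach the function $L_f=\xi u-f$. The
brackets are obtained by applying the homological vector field to $L_f$. If $g$
is the image of $f$, then $\Phi^*L_g-L_f$ has a double zero along a critical
locus, and the theorem follows by differentiating this difference. One argument
covers both parities and the curved case. It also gives the converse statement
and a version for morphisms that change the base.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Morphisms of algebroids and homotopy brackets}
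The transpose of a Lie algebra homomorphism is a Poisson map, so it gives a
homomorphism of the Poisson algebras of functions. An $L_\infty$-morphism is
nonlinear and has no transpose. Nevertheless,
Voronov~\cite[\S3, Theorem~9]{V} showed that an $L_\infty$-morphism
$\Phi\colon E_1\infto E_2$ of $L_\infty$-algebroids over a supermanifold $M$
induces $L_\infty$-morphisms
\begin{equation*}
  \funn(\Pi E_1^*)\to\funn(\Pi E_2^*)
  \qquad\text{and}\qquad
  \pfunn(E_1^*)\to\pfunn(E_2^*)
\end{equation*}
of the homotopy Schouten and homotopy Poisson algebras of functions. A special
case is the $L_\infty$-morphism from the higher Koszul brackets to the Schouten
bracket, whose existence was conjectured in~\cite{KV08}. The purpose of this
paper is to give a short elementary proof of Voronov's theorem.

\subsection{Earlier proofs}
The proof in~\cite{V} has four steps.
\begin{enumerate}
\item One defines thick morphisms. They are formal canonical relations between
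cotangent bundles, given by generating functions with a non-tensorial
transformation law, and they act on functions by nonlinear pullbacks.
\item The hypothesis on $\Phi$ is restated as a relation between two
Hamiltonians on $T^*(\Pi E_1)$ and $T^*(\Pi E_2)$.
\item The Mackenzie--Xu transformation~\cite{MX} carries this relation to the
cotangent bundles of the duals, where it becomes a thick morphism, the adjoint
of $\Phi$.
\item One applies the theorem of~\cite{V17} that a thick morphism relating the
master Hamiltonians induces an $L_\infty$-morphism.
\end{enumerate}
This gives the Schouten case. The Poisson case needs the odd counterpart of each
step. The later accounts~\cite{KV18} and~\cite[\S4.4]{V19} also rest on thick
morphisms. An operator version for the Koszul brackets is studied in~\cite{SY}.
When $M$ is a point and the functions are polynomial, there is an earlier
algebraic approach, which extends the components of $\Phi$ as
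polyderivations~\cite[Propositions~13 and~14]{BCER}.

\subsection{Idea of the proof}
The four steps move the algebroid structure to the dual bundle. We move the
functions in the opposite direction, to $\Pi E$. There the homological vector
field $Q$ acts as a linear operator, and the hypothesis
$Q_1\circ\Phi^*=\Phi^*\circ Q_2$ can be used as it stands.

The natural tool for this is the fiberwise Legendre transform, the critical value
in $u$ of $L_f=\xi u-f(x,u)$. It usually does not exist, for instance when $f=0$.
So we keep the variable $u$ and work with $L_f$ itself. The brackets are given by
$QL_f$, taken where $L_f$ is stationary in $u$. If $g$ is the image of $f$, then
\begin{equation*}
  \boxed{\quad \Phi^*L_g-L_f \ \text{ has a double zero along a critical locus }
  C.\quad\vphantom{\int}}
\end{equation*}
Hence every derivation takes this difference to a function that vanishes on $C$.
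The proof consists of applying three derivations to it. No cotangent bundles,
canonical relations or sign computations occur in it.

Several ingredients are known. The map $f\mapsto g$ and its construction by
iteration are Voronov's~\cite[\S2, Corollary~1]{V}, and the formula for its
derivative is a case of a theorem in~\cite{V17}. Differentiating a critical value
with the critical point held fixed is the classical envelope rule, which also
underlies that theorem. The use of the Legendre transform to linearize a first
order equation is classical~\cite[Ch.~I, \S6]{CH}, and describing a degenerate
Legendre transform by the family $L_f$ goes back to Tulczyjew~\cite{T}. Our
contribution is to deduce the theorem directly from the boxed statement, in place
of steps (1)--(4).

\subsection{Plan of the paper}
Section~\ref{sec.brackets} contains the definitions and the formula for the
brackets. In Section~\ref{sec.main} we construct the induced map and prove the
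theorem. Section~\ref{sec.further} is not needed for that proof. It treats
compositions and anchors, and also two questions left aside in~\cite[\S3]{V}: the
converse and change of base.

\subsection{Terminology and notations}
All manifolds, bundles and algebras are super, and $\Pi$ denotes parity
reversion. We write $\funn(N)$ and $\pfunn(N)$ for the spaces of even and of odd
smooth functions on $N$, regarded as formal supermanifolds. Repeated indices are
summed. Partial derivatives are left derivatives, with one exception: for a
function $f(x,u)$ on a dual bundle, $f'=(f'^{\,i})$ denotes its \emph{right}
derivatives in the fiber coordinates $u_i$. Thus $(\xi^iu_i)'=\xi$ for all
parities.

\section{Lie--Poisson and Lie--Schouten brackets in Legendre form}
\label{sec.brackets}

Let $E\to M$ be a vector bundle. Let $x^a$ be coordinates on $M$ and $\xi^i$
linear coordinates in the fibers of $\Pi E$. An \emph{$L_\infty$-algebroid}
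structure on $E$ is an odd vector field
\begin{equation*}
  Q=Q^a(x,\xi)\der{}{x^a}+Q^i(x,\xi)\der{}{\xi^i}\,,\qquad Q^2=0\,,
\end{equation*}
whose coefficients are formal power series in $\xi$, with constant terms allowed.
An \emph{$L_\infty$-morphism} $\Phi\colon E_1\infto E_2$ is a fiberwise map
$\Pi E_1\to\Pi E_2$ over $M$, given by power series
$\eta^\alpha=\Phi^\alpha(x,\xi)$, such that
\begin{equation}\label{eq.related}
  Q_1\circ\Phi^*=\Phi^*\circ Q_2\,.
\end{equation}
Here $\Phi^*$ is ordinary substitution. We allow $\Phi(x,0)\neq0$. In that
case~\eqref{eq.related} makes sense only if $Q_2$ is defined around the section
$\Phi(x,0)$, for example if it is polynomial or smooth in $\eta$, and we assume
this.

To treat both kinds of brackets together, fix $\sigma\in\mathbb Z_2$ and put
\begin{equation*}
  E^\vee=\Pi E^*\ \text{ if }\sigma=0\ \text{ (Schouten case)},\qquad
  E^\vee=E^*\ \text{ if }\sigma=1\ \text{ (Poisson case)}.
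\end{equation*}
With dual coordinates $u_i$ on $E^\vee$, the pairing $\xi u=\xi^iu_i$ is an
invariant function of parity $\sigma$ on $\Pi E\oplus E^\vee$.

As in~\cite{V}, we describe sequences of multilinear operations by their
generating series. Let $\Lambda=\mathbb R\oplus\mm$ be a finite-dimensional
commutative superalgebra of parameters, with $\mm$ a nilpotent ideal. A
\emph{small function} is an element $f\in\mm\otimes C^\infty(E^\vee)$ of total
parity $\sigma$. Every power series in $f$ is then a finite sum. A sequence of
symmetric multilinear maps $F_n$, $n\geq0$, is the same thing as a rule
$F(f)=\sum_n\frac1{n!}F_n(f,\dots,f)$ on small functions that is natural in
$\Lambda$. One recovers $F_n$ by taking $f=t_1f_1+\dots+t_nf_n$ with $t_k^2=0$. In
the Poisson case, symmetry refers to the reversed parity. In this way the brackets
on $C^\infty(E^\vee)$ are encoded in one series
$\Q(f)=\sum_n\frac1{n!}\{f,\dots,f\}$.

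\begin{definition}
A parity-preserving series $F$ is an \emph{$L_\infty$-morphism} from the brackets
$\Q_1$ to the brackets $\Q_2$ if, for all small $f$ and a new odd parameter $\e$,
\begin{equation}\label{eq.linf}
  F\bigl(f+\e\,\Q_1(f)\bigr)=F(f)+\e\,\Q_2\bigl(F(f)\bigr)\,.
\end{equation}
\end{definition}

The \emph{homotopy Lie--Schouten} ($\sigma=0$) and \emph{Lie--Poisson}
($\sigma=1$) brackets are the multiderivations of $C^\infty(E^\vee)$ that extend
the algebroid structure. On fiberwise linear functions they are the brackets of
sections. If one argument is replaced by a function on $M$, they give the anchors,
and if two or more are replaced, they vanish. In terms of $Q$, this means that for
a small fiberwise affine function $c(x)+v^i(x)u_i$,
\begin{equation}\label{eq.affine}
  \Q(c+vu)=\Bigl(Q^i(x,v)-Q^a(x,v)\der{v^i}{x^a}\Bigr)u_i
           -Q^a(x,v)\der{c}{x^a}\,.
\end{equation}

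For a function $f$ of parity $\sigma$ on $E^\vee$, set
\begin{equation*}
  L_f(x,\xi,u)=\xi u-f(x,u)\,.
\end{equation*}
In a local trivialization we let $Q$ act on $L_f$ in the variables $x,\xi$, with
$u$ held constant.

\begin{proposition}
For every small function $f$,
\begin{equation}\label{eq.Q}
  \Q(f)=(QL_f)\big|_{\xi=f'(x,u)}=Q^i(x,f')\,u_i-Q^a(x,f')\der{f}{x^a}\,.
\end{equation}
\end{proposition}

\begin{proof}
The part of degree $n$ in $f$ of the right-hand side is a form of degree $n$ in the
first derivatives of $f$, so it defines a multiderivation. For $f=c+vu$ we have
$f'=v$, and the right-hand side becomes~\eqref{eq.affine}. A multiderivation is
determined by its values on the coordinates $x^a$ and $u_i$.
\end{proof}

\begin{remark}
Formula~\eqref{eq.Q} is the value on $df$ of the master Hamiltonian used
in~\cite[\S3]{V} and~\cite{B}, so these are the brackets considered there. Other
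sign conventions replace $\Q(f)$ by $\pm\Q(\pm f)$. An overall sign does not
affect~\eqref{eq.linf}, and the inner sign is absorbed by conjugating $F$ with
$f\mapsto-f$. If $Q$ is defined around a section $s$, then~\eqref{eq.Q} also
defines $\Q$ on functions that differ from $su$ by a small function. This is how
the right-hand side of~\eqref{eq.linf} is understood when $\Phi(x,0)\neq0$.
\end{remark}

\section{Pushforward of functions. The main theorem}\label{sec.main}

\begin{theorem}[Voronov]\label{thm.main}
Let $\Phi\colon E_1\infto E_2$ be an $L_\infty$-morphism of $L_\infty$-algebroids
over $M$. Then the pushforwards
\begin{equation*}
  \Phi_*\colon\funn(\Pi E_1^*)\to\funn(\Pi E_2^*)\,,\qquad
  \Phi_*\colon\pfunn(E_1^*)\to\pfunn(E_2^*)
\end{equation*}
are $L_\infty$-morphisms of the homotopy Lie--Schouten and the homotopy
Lie--Poisson brackets, respectively.
\end{theorem}

We first define $\Phi_*$, which does not involve $Q_1$ or $Q_2$. Denote the fiber
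coordinates on $E_1^\vee$ and $E_2^\vee$ by $u_i$ and $w_\alpha$. For a small
function $f$ on $E_1^\vee$, consider the function
\begin{equation*}
  K(x,\xi,u,w)=\Phi^\alpha(x,\xi)\,w_\alpha-L_f(x,\xi,u)
\end{equation*}
on $\Pi E_1\oplus E_1^\vee\oplus E_2^\vee$. It is stationary in $u$ and $\xi$ when
\begin{equation}\label{eq.crit}
  \xi=f'(x,u)\,,\qquad u_i=\der{\Phi^\alpha}{\xi^i}(x,\xi)\,w_\alpha\,.
\end{equation}

These equations have exactly one solution $\xi(x,w)$, $u(x,w)$ for which $\xi$ has
coefficients in $\mm$. Indeed, eliminating $u$ leaves an equation $\xi=T(\xi)$.
Since $f$ has coefficients in $\mm$, so does $T(\xi)$, and by Taylor's formula
$\xi_1\equiv\xi_2\bmod\mm^k$ implies $T(\xi_1)\equiv T(\xi_2)\bmod\mm^{k+1}$. As
$\mm$ is nilpotent, the iterates $T^k(0)$ stabilize at the only fixed point. Let
$C$ be the graph of this solution.

\begin{definition}
The \emph{pushforward} of $f$ is the function $g=\Phi_*f$ on $E_2^\vee$ given by
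\begin{equation*}
  g(x,w)=K\big|_C=K\bigl(x,\xi(x,w),u(x,w),w\bigr)\,.
\end{equation*}
\end{definition}

The function $K$ and its fiberwise critical locus do not depend on coordinates, so
$g$ is defined globally. It has parity $\sigma$, and the construction is natural in
$\Lambda$, so $\Phi_*$ is a formal power series in $f$. It is the nonlinear
pushforward of~\cite[\S2]{V}.

\begin{lemma}\label{lem.double}
Let $g=\Phi_*f$. The function
\begin{equation*}
  R=\Phi^*L_g-L_f
\end{equation*}
of $x,\xi,u,w$ vanishes on $C$ together with all its first partial derivatives.
This includes the derivative in an odd parameter $\e$ on which $f$ may depend.
\end{lemma}

\begin{proof}
We have $\Phi^*L_g=\Phi^\alpha w_\alpha-g$, so $R=K-g(x,w)$. Thus $R$ vanishes on
$C$ by the definition of $g$, and its derivatives in $\xi$ and $u$ vanish on $C$ by
the definition of $C$. Now differentiate the identity
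$R\bigl(x,\xi(x,w),u(x,w),w\bigr)=0$ in $x$, $w$ or $\e$. The terms that come from
$\xi(x,w)$ and $u(x,w)$ contain a factor $\p R/\p\xi$ or $\p R/\p u$, so they drop
out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We apply three derivations to $R$ and use Lemma~\ref{lem.double}.

(a) Apply $\p/\p w$. Since $L_f$ does not depend on $w$, we get
\begin{equation}\label{eq.a}
  \Phi(x,\xi)=g'(x,w)\qquad\text{on }C.
\end{equation}

(b) Apply $Q_1$. By~\eqref{eq.related}, we get $\Phi^*(Q_2L_g)=Q_1L_f$ on $C$.
There we have $\Phi(x,\xi)=g'(x,w)$ and $\xi=f'(x,u)$, so by~\eqref{eq.Q} this
equality reads
\begin{equation}\label{eq.b}
  \Q_2(g)(x,w)=\Q_1(f)(x,u)\qquad\text{on }C.
\end{equation}

(c) Replace $f$ by $f+\e h$, write $\Phi_*(f+\e h)=g+\e k$, and apply $\p/\p\e$.
We have $\p R/\p\e=h-k$, and at $\e=0$ the critical locus is $C$. Hence
\begin{equation}\label{eq.c}
  k(x,w)=h(x,u)\qquad\text{on }C.
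\end{equation}

For $h=\Q_1(f)$, equations~\eqref{eq.b} and~\eqref{eq.c} give $k=\Q_2(g)$. This
is~\eqref{eq.linf}.
\end{proof}

\begin{example}\label{ex.basic}
If $f=c+vu$ is fiberwise affine, then $\xi=v$ on $C$, and
$\Phi_*f=c+\Phi(x,v)\,w$. So $\Phi_*$ extends the action of $\Phi$ on sections. If
$\Phi^\alpha=\xi^i\Phi_i^\alpha(x)$ is linear, then $u_i=\Phi_i^\alpha w_\alpha$ on
$C$, and $\Phi_*f=f(x,u)$ is the pullback of $f$ by the transpose of $\Phi$.
\end{example}

\begin{remark}
By~\eqref{eq.c}, the derivative of $\Phi_*$ at $f$ is the substitution
$u=u(x,w)$, which is an algebra homomorphism. So $\Phi_*$ is also a nonlinear
algebra homomorphism in the sense of~\cite[\S1]{V}.
\end{remark}

\section{Application to compositions, anchors and change of base}
\label{sec.further}

\begin{proposition}
If fiberwise maps $\Phi\colon\Pi E_1\to\Pi E_2$ and $\Psi\colon\Pi E_2\to\Pi E_3$
preserve the zero sections, then $(\Psi\circ\Phi)_*=\Psi_*\circ\Phi_*$.
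\end{proposition}

\begin{proof}
Let $g=\Phi_*f$, which is small because $\Phi(x,0)=0$, and let $h=\Psi_*g$. Over a
point $(x,z)$ of $E_3^\vee$, take the critical point $(\eta,w)$ for $\Psi$ and $g$.
Over $(x,w)$, take the critical point $(\xi,u)$ for $\Phi$ and $f$.
By~\eqref{eq.a} and~\eqref{eq.crit}, $\Phi(x,\xi)=g'(x,w)=\eta$. So, by
Lemma~\ref{lem.double}, both summands in
\begin{equation*}
  (\Psi\circ\Phi)^*L_h-L_f=\Phi^*(\Psi^*L_h-L_g)+(\Phi^*L_g-L_f)
\end{equation*}
vanish at $(x,\xi,u,w,z)$ together with their first derivatives. The vanishing of
the derivatives in $\xi$ and $u$ shows that $(\xi,u)$ is the critical point for
$\Psi\circ\Phi$ and $f$. The vanishing of the value then gives
$h=(\Psi\circ\Phi)_*f$.
\end{proof}

\begin{corollary}[{\cite[\S3]{V}}]
The anchors of an $L_\infty$-algebroid $E\to M$ induce $L_\infty$-morphisms
$\funn(\Pi E^*)\to\funn(\Pi T^*M)$ and $\pfunn(E^*)\to\pfunn(T^*M)$, where the
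targets carry the canonical Schouten and Poisson brackets.
\end{corollary}

\begin{proof}
Define $\Phi\colon\Pi E\to\Pi TM$ by $\Phi^*(dx^a)=Q^a(x,\xi)$. Then
$Q(x^a)=\Phi^*(dx^a)$ and $Q\Phi^*(dx^a)=Q^2(x^a)=0$. So $\Phi$ relates $Q$ to the
de~Rham differential. The latter is polynomial in $dx$, so a constant term in
$\Phi$ is allowed, and Theorem~\ref{thm.main} applies.
\end{proof}

For the cotangent $L_\infty$-algebroid of a homotopy Poisson manifold~\cite{KV08},
the first of these maps is the morphism from the higher Koszul brackets to the
Schouten bracket.

The hypothesis~\eqref{eq.related} was used only in step (b). Keeping track of the
error in that step gives the converse.

\begin{theorem}\label{thm.converse}
Let $E_1$ and $E_2$ be $L_\infty$-algebroids over $M$, and let
$\Phi\colon\Pi E_1\to\Pi E_2$ be a fiberwise map, with the convention on
$\Phi(x,0)$ made in Section~\ref{sec.brackets}. If $\Phi_*$ is an
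$L_\infty$-morphism for one value of $\sigma$, then $\Phi$ is an
$L_\infty$-morphism of $L_\infty$-algebroids.
\end{theorem}

\begin{proof}
The operator $D=\Phi^*\circ Q_2-Q_1\circ\Phi^*$ is a derivation over $\Phi^*$, with
components $D^a=D(x^a)$ and $D^\alpha=D(\eta^\alpha)$. Without~\eqref{eq.related},
step (b) gives
\begin{equation*}
  \Q_2(g)(x,w)-\Q_1(f)(x,u)=DL_g=D^\alpha(x,\xi)\,w_\alpha-D^a(x,\xi)\der{g}{x^a}
  \qquad\text{on }C.
\end{equation*}
The left-hand side is zero by the assumption and~\eqref{eq.c}. All operations are
local over $M$, so we may work in a chart. Take $f=t\,x^b+vu$, where $vu$ is small
and $t$ is a new parameter of the appropriate parity with $t^2=0$. By
Example~\ref{ex.basic}, $\xi=v$ and $g=t\,x^b+\Phi(x,v)\,w$. Setting $w=0$ gives
$D^b(x,v)=0$ for every $b$, and then $D^\alpha(x,v)=0$ as well. Since $v$ is
arbitrary, $D=0$.
\end{proof}

Finally, let $E_1\to M_1$ and $E_2\to M_2$ be $L_\infty$-algebroids over different
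bases. Let $\Phi\colon\Pi E_1\to\Pi E_2$ cover a map $\varphi\colon M_1\to M_2$,
preserve the zero sections and satisfy~\eqref{eq.related}. The construction of
Section~\ref{sec.main}, applied to $\Pi E_1\to\varphi^*\Pi E_2$, gives a function
$\Phi_*f$ on $\varphi^*E_2^\vee$. Already for Lie algebroids one obtains in this
situation a relation between functions rather than a map (compare~\cite{HM}). Call
small functions $f$ on $E_1^\vee$ and $g$ on $E_2^\vee$ \emph{$\Phi$-related} if
$(\Phi_*f)(x,w)=g(\varphi(x),w)$.

\begin{theorem}\label{thm.base}
If $f$ and $g$ are $\Phi$-related, then so are $f+\e\,\Q_1(f)$ and
$g+\e\,\Q_2(g)$.
\end{theorem}

\begin{proof}
For related $f$ and $g$ we again have $\Phi^*L_g-L_f=K-\Phi_*f$, where $\Phi^*$ now
includes the substitution of $\varphi(x)$. So Lemma~\ref{lem.double} applies. Steps
(a) and (b) give $\Q_2(g)(\varphi(x),w)=\Q_1(f)(x,u)$ on $C$. By step (c), the
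right-hand side is the coefficient of $\e$ in $\Phi_*\bigl(f+\e\,\Q_1(f)\bigr)$.
\end{proof}

For $\varphi=\mathrm{id}$ this is again~\eqref{eq.linf}.

\section*{Conclusions and discussion}

The proof of Theorem~\ref{thm.main} uses formula~\eqref{eq.Q}, one iteration in a
nilpotent ideal, and the chain rule. It does not use the Jacobi identities, that
is, the equations $Q_1^2=Q_2^2=0$. It applies to all smooth functions on the dual
bundles, whether or not they are fiberwise polynomial, and the parity $\sigma$
plays no part in the computation.

The argument relies on the brackets being of Lie--Poisson type, since this is what
allows us to write them as $QL_f$. It is not offered as a proof of the more general
theorem of~\cite{V17} on arbitrary homotopy Poisson and Schouten manifolds. It
shows that the result for $L_\infty$-algebroids can be obtained without that
theorem.

\end{document}
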